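\documentclass[12pt]{amsart}
\usepackage{amssymb}
\usepackage[margin=1.1in]{geometry}

\newcommand{\IP}{\mathbb{P}}
\newcommand{\IC}{\mathbb{C}}
\newcommand{\IR}{\mathbb{R}}
\newcommand{\IZ}{\mathbb{Z}}
\newcommand{\PVI}{$\mathrm{P}_{\mathrm{VI}}$}
\newcommand{\vt}{\vartheta}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\dist}{dist}

\theoremstyle{plain}
\newtheorem*{thm}{Theorem}
\newtheorem{lem}{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[lem]{Definition}
\theoremstyle{remark}
\newtheorem{rmk}[lem]{Remark}

\begin{document}

\title[Tetrahedral and octahedral solutions by hand]
{The tetrahedral and octahedral solutions\\ of Painlev\'e VI, by hand}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{34M55, 34M50, 33E17}
\keywords{Riemann--Hilbert problem, Painlev\'e VI, algebraic solutions,
braid orbits, Tschirnhaus transformations}

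\begin{abstract}
A short proof is given of Boalch's theorem that the sixth Painlev\'e equation
has six tetrahedral and thirteen octahedral solutions up to equivalence,
including an explicit solution in every class. It needs neither a computer nor
Jimbo's asymptotic formula.
\end{abstract}

\maketitle

\section{Introduction}

Writing down a rank two Fuchsian system with four movable poles and prescribed
monodromy amounts to writing down a solution of the sixth Painlev\'e equation
\PVI. Even for small finite monodromy groups this has usually taken a long
machine computation. Here the tetrahedral and octahedral groups will be treated
by hand, giving a new proof of the main result of \cite{B}.

\begin{thm}[Boalch]
Up to Okamoto's affine $F_4$ action, \PVI\ has exactly six solutions with binary
tetrahedral linear monodromy group and exactly thirteen with binary octahedral
linear monodromy group. Each class contains an explicit algebraic solution with
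that group, given in Sections \ref{sn:tet} and \ref{sn:oct}. The numbers of
branches are
$$1,1,2,3,4,6\qquad\text{and}\qquad 1,1,2,3,4,4,6,6,8,8,12,12,16.$$
Octahedral solution $12$ has genus one and all the others have genus zero.
\end{thm}

The formulae of Jimbo and Miwa \cite{JM} turn these solutions into explicit
Fuchsian systems. The examples with infinite monodromy in \cite[\S5]{B} are a
separate matter and will not be discussed.

The solutions with two, three or four branches go back, up to simple deformation,
to Dubrovin \cite{Du} and Hitchin \cite{H1,H2}. Three more classes were met by
Andreev and Kitaev \cite{AK,K2}. The other five, and the classification, are due
to Boalch. His proof computes the braid orbits on sets of $520$ and $3360$
representations. It then feeds the orbits into Jimbo's asymptotic formula
\cite{J}, recovers a plane curve from long Puiseux expansions, and parameterises
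the curve by computer algebra.

Other routes are known. One may specialise the computer-assisted classification
of all algebraic solutions by Lisovyy and Tykhyy \cite{LT}. One may pull back
hypergeometric equations, following Doran \cite{Do} and Kitaev \cite{K2}. The work
then lies in finding the rational maps; they have been computed for the solutions
of genus at most one by Vidunas and Sekiguchi \cite{VS}. Finally, Kitaev's
quadratic transformations \cite{K1} produce some of the solutions from others,
though not all of them, as is noted in \cite{B}.

The proof below rests on two observations. First, the four-punctured sphere can
always be cut along a curve with projective monodromy of order three. Such an
element generates its own centraliser in $S_4$, so Dehn twists account for all
ways of gluing the two halves together. This gives the classification. Second, an
octahedral Schwarz map is the direction of a null vector in $\IC^3$, and null
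vectors come from functions $u$ with $\Tr u^2=0$ on covers of degree three or four.
This gives the six classes having two or three half-turns among their local
monodromies, including the three largest. The other non-trivial classes come from
one-line polynomial identities. No system of polynomial equations has to be
solved, and nothing has to be substituted into \PVI.

Several ingredients are borrowed. The polynomial identities are small cases of the
pull-back method of \cite{Do,K2}, and no novelty is claimed for those maps.
Imposing $\Tr u=\Tr u^2=0$ is Tschirnhaus's transformation, read geometrically as
in Klein \cite{Kl}. Branched covers were used to solve Riemann--Hilbert problems
with monomial monodromy by Korotkin \cite{Ko}. The polynomials in Lemma
\ref{lem:three} are those of Dubrovin's $A_3$ and $B_3$ Frobenius manifolds
\cite{Du}. Braid orbits of $3$-cycles in $A_4$ were found by hand, and separated
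by lifting to the binary group, by Fried \cite{Fr}. We have not found in the
literature the present use of Lemma \ref{lem:glue}, or the formulae of Lemmas
\ref{lem:two} and \ref{lem:three}.

\section{From monodromy data to equivalence classes}

Consider the system
\begin{equation}\label{eq:sys}
\frac{d}{dz}-\left(\frac{A_1}{z}+\frac{A_2}{z-t}+\frac{A_3}{z-1}\right),
\end{equation}
where $A_1,A_2,A_3$ and $A_4=-A_1-A_2-A_3$ have eigenvalues $\pm\theta_i/2$. Its
isomonodromic deformations are governed \cite{JM} by \PVI:
\begin{align*}
y''={}&\frac12\left(\frac1y+\frac1{y-1}+\frac1{y-t}\right)y'^2
-\left(\frac1t+\frac1{t-1}+\frac1{y-t}\right)y'\\
&+\frac{y(y-1)(y-t)}{2t^2(t-1)^2}\left((\theta_4-1)^2-\frac{\theta_1^2t}{y^2}
+\frac{\theta_3^2(t-1)}{(y-1)^2}+\frac{(1-\theta_2^2)t(t-1)}{(y-t)^2}\right).
\end{align*}

View $S_4\subset\mathrm{PSL}_2(\IC)$ as the rotation group of the cube. A subgroup
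of $\mathrm{SL}_2(\IC)$ with image $A_4$ or $S_4$ contains $-1$, so it is the
binary group. We may therefore work with the projective monodromy. By a
\emph{quadruple} we mean generators $(M_1,\dots,M_4)$ of $A_4$ or $S_4$ with
$M_1M_2M_3M_4=1$. Quadruples are \emph{equivalent} if they are related by
conjugation in $S_4$ and the braid moves
$$\omega_i:(M_i,M_{i+1})\mapsto(M_{i+1},\,M_{i+1}^{-1}M_iM_{i+1}),\qquad i=1,2,3.$$

We use two general facts about Okamoto's group \cite{O}. For this form of them see
\cite[\S\S3--4]{B52} and \cite[\S2]{B6}.
\begin{itemize}
\item Solutions with equivalent quadruples are Okamoto equivalent. (Pure braids act
by analytic continuation. Permuting the poles, and changing the signs of two
monodromy matrices, are realised by Okamoto transformations.)
\item The group acts on $\theta\in\IR^4$ by isometries which preserve the lattice
$\Lambda$ of integer vectors with even sum.
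\end{itemize}
By the second fact, the number
$$N=144\,\dist(\theta,\Lambda)^2$$
is an invariant of the Okamoto class. If some $M_i$ is trivial, the class is
represented by a hypergeometric system, with $A_2=0$. As in \cite{B}, it is counted
as the one-branch solution $y=t$.

The move $\omega_i$ carries $M_{i+1}$ to the left without changing it, so any two
entries can be brought unchanged to the front. Applying
$\omega_1,\omega_2,\omega_3$ in turn shifts the quadruple cyclically. The move
$\omega_i^2$ conjugates $M_i$ and $M_{i+1}$ by their product.

\begin{lem}\label{lem:cut}
Every quadruple is equivalent to one in which $M_1M_2$ is a $3$-cycle.
\end{lem}

\begin{proof}
Let $V$ be the Klein four-group. The $3$-cycles are the elements whose image in
$S_4/V=S_3$ has order three. For $A_4$ the images of the $M_i$ lie in $\IZ/3$ and
are not all zero, so some two of them have non-zero sum. Bring these to the front.

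For $S_4$ there are two or four odd entries. If two of them have different images,
bring these to the front. Otherwise there are just two, because the images generate
$S_3$. Bring them to the front. Then $M_3$ must be a $3$-cycle, so $\omega_2^2$
changes the image of $M_2$ while fixing $M_1$.
\end{proof}

Call $(M_1,M_2)$ and $(M_3,M_4)$ the \emph{halves} of such a quadruple. Write
$\tau,v,b,g$ for a transposition, a double transposition, a $3$-cycle and a
$4$-cycle. Thus $\tau$ and $v$ are the half-turns.

Fix a $3$-cycle $h$. Its centraliser $\langle h\rangle$ acts by conjugation on the
$24$ pairs $(k,k')$ with $kk'=h$. It fixes $(1,h)$, $(h,1)$ and $(h^{-1},h^{-1})$,
and has seven further orbits, each of size three. Three of these have $k$ even, one
for each coset $V$, $Vh$, $Vh^2$. They have types $(v,b)$, $(b,v)$ and $(b,b')$,
where the prime indicates two different $3$-cycles. For a transposition $k$, the
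element $k'$ is a transposition if $k$ fixes the letter fixed by $h$, and a
$4$-cycle otherwise. The same holds with $k,k'$ exchanged. So the four odd orbits
have types $(\tau,\tau)$, $(\tau,g)$, $(g,\tau)$ and $(g,g)$. Up to order there are
thus seven \emph{kinds} of half:
$$\renewcommand{\arraystretch}{1.3}
\begin{array}{c|ccccccc}
\text{kind}&b1&bb&bv&bb'&\tau\tau&\tau g&gg\\ \hline
\text{group generated}&\langle h\rangle&\langle h\rangle&A_4&A_4&S_3&S_4&S_4\\
(\theta,\theta')&(\frac13,0)&(\frac13,\frac23)&(\frac13,\frac12)&(\frac13,\frac13)
&(\frac12,\frac12)&(\frac12,\frac14)&(\frac14,\frac14)
\end{array}$$
Here $S_3$ is the normaliser of $\langle h\rangle$. The last row is explained below.

\begin{lem}\label{lem:glue}
Two quadruples whose halves are of the same two kinds are equivalent.
\end{lem}

\begin{proof}
Using cyclic shifts, $\omega_1$ and $\omega_3$, we may assume that the kinds and the
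cycle types come in the same order. After a conjugation both quadruples have
$M_1M_2=h$. Corresponding halves are now conjugate under $\langle h\rangle$. The
moves $\omega_1^2$ and $\omega_3^2$ conjugate the two halves independently by
$h^{\pm1}$.
\end{proof}

To find $N$, lift each half to $\mathrm{SU}_2$ so that its product has trace $1$
rather than $-1$. The four lifts then have product $1$. If two lifts have traces
$2\cos\pi\theta$ and $2\cos\pi\theta'$, and their oriented axes meet at an angle
$\phi$, their product has trace
$$2\cos\pi\theta\cos\pi\theta'-2\sin\pi\theta\sin\pi\theta'\cos\phi.$$
For $\theta=\theta'=\frac14$ this is never $-1$. For $\theta=\theta'=\frac13$ it is
$-1$ just when the two elements are equal. Both lifts of a half-turn have
$\theta=\frac12$. This gives the last row above.

The origin is a nearest point of $\Lambda$ unless the kind $bb$ occurs. If it occurs
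once, rounding $\frac23$ up gives an odd sum. The cheapest repair is to round up a
coordinate $\frac12$ or, failing that, a coordinate $\frac13$. Hence:
\begin{quote}
$N$ is the sum of $36$ for each half-turn, $16$ for each $b$ and $9$ for each $g$,
plus $48$ if one half is of kind $bb$ and there is no half-turn.
\end{quote}

\section{From Schwarz maps to Painlev\'e}

By a \emph{Schwarz map} we mean a non-constant algebraic function $w(z)$ whose
branches are permuted by a finite group of M\"obius transformations. Near any point,
with local coordinate $\zeta$, some M\"obius transform of $w$ is $\zeta^\vt$ times a
holomorphic unit, with $\vt>0$. We call $\vt$ the \emph{exponent}. The local
monodromy is a rotation through $2\pi\vt$, so $\vt\ge 1/n$ if it has order $n$.

\begin{defn}
A Schwarz map is of \emph{Painlev\'e type} if it has non-integer exponents
$\vt_1,\dots,\vt_4$ at four points $a_1,a_2,a_3,\infty$, exponent $2$ at one further
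point $\eta$, and exponent $1$ elsewhere. We then put
$$t=\frac{a_2-a_1}{a_3-a_1},\qquad y=\frac{\eta-a_1}{a_3-a_1}.$$
\end{defn}

Such a map is the ratio of two solutions of a second order Fuchsian equation with
four true singularities and one apparent one. In an algebraic family with a fixed
finite group the monodromy is locally constant. So R.~Fuchs's original derivation of
\PVI\ applies (\cite{Fu}; see \cite[Ch.~3]{IKSY}, also for the passage between
equations and systems):
\begin{quote}
\emph{In an algebraic family of Schwarz maps of Painlev\'e type with $t$
non-constant, $y(t)$ solves \PVI\ with $\theta=(\vt_1,\vt_2,\vt_3,1-\vt_4)$, and the
corresponding system \eqref{eq:sys} has the same projective monodromy as $w$.}
\end{quote}
We need two sources of Schwarz maps. Parameters are generic unless a value is
specified.

\subsection*{Pull-backs}
Let $\Gamma=A_4$ and $n=3$, or $\Gamma=S_4$ and $n=4$. Let $Q:\IP^1\to\IP^1/\Gamma$
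be the quotient map, branched over $0,1,\infty$ to orders $(n_0,n_1,n_\infty)$, some
permutation of $(2,3,n)$. For a rational function $J$, the map $w=Q^{-1}\circ J$ is a
Schwarz map. Its exponent at a point is the multiplicity of $J$ there, divided by
$n_i$ if the point lies over $i\in\{0,1,\infty\}$.

If $w$ has monodromy group $\Gamma'$, then $J$ factors through the rigid map
$\IP^1/\Gamma'\to\IP^1/\Gamma$. So in a family in which $t$ moves,
\begin{equation}\label{eq:index}
[\Gamma:\Gamma']\ \text{ is a proper divisor of }\ \deg J.
\end{equation}

\begin{lem}\label{lem:pell}
Let $p_j$ be non-zero numbers with distinct squares and let $e_j$ be positive
integers. With $z=x^2$, put
$$P(x)=\prod(x+p_j)^{e_j}=E(z)+xO(z),\qquad J=\frac{zO^2}{E^2},\qquad
R=\sum\frac{e_jp_j}{z-p_j^2},$$
and take $n_\infty=2$. Then $w$ has exponent $e_j/n_1$ at $p_j^2$, exponent $k/n_0$
at a $k$-fold zero of $zO^2$, and exponent $1+\ord R$ at every other finite point.
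At a non-zero root of $O$ one has $\ord R=\ord O-1$.
\end{lem}

\begin{proof}
Put $K=P(x)/P(-x)$, a fraction in lowest terms. Then $J=(K-1)^2/(K+1)^2$ and
$d\log K=-2R\,dx$. The points with $J=1$ are the zeros and poles of $K$. Elsewhere
$K$ has multiplicity $1+\ord R$ at each $x\neq0,\infty$. The multiplicity of $J$ is
the same, except that it is doubled where $K=1$ (the roots of $O$) and where $K=-1$
(the poles of $J$).
\end{proof}

The exponent at $\infty$ is read from the degrees of $E$ and $O$. When there are
three $p_j$, evaluating $R$ at $0$ shows that its two zeros have product
\begin{equation}\label{eq:prod}
(p_1p_2p_3)^2\,\frac{\sum e_j/p_j}{\sum e_jp_j}.
\end{equation}

\subsection*{Null vectors}
Give $\IC^3$ its standard bilinear form. A \emph{null vector} will mean a non-zero
algebraic function $u(z)$ with values in $\IC^3$, satisfying
$\langle u,u\rangle=0$, whose monodromy is a finite irreducible subgroup of
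$\mathrm O_3(\IC)$.

Ours will be the vectors of values of a function $u(x)$ on the fibres of a rational
map $z=f(x)$. Write $\Tr$ for the sum over a fibre. There are two cases.
\begin{itemize}
\item $\deg f=4$, $u$ is rational and $\Tr u=\Tr u^2=0$. The monodromy permutes the
coordinates of the three-dimensional space of vectors with sum zero.
\item $\deg f=3$, $u^2$ is rational and $\Tr u^2=0$. The monodromy acts by signed
permutations. This includes the case of an odd function $u$ and an even map $f$ of
degree six, viewed as functions of $x^2$.
\end{itemize}
In both cases the rotations $(\det M)M$, for $M$ in the monodromy group, lie in the
rotation group of a cube.

Write
$$u=\rho\cdot\bigl(1-w^2,\ i(1+w^2),\ 2w\bigr),\qquad W=2\rho w',$$
where the prime is $d/dz$. Then $w$ is a Schwarz map, on which $M$ acts through the
rotation $(\det M)M$. Direct calculation gives
$$\langle u',u'\rangle=W^2,\qquad u\times u'=iWu.$$
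So $W$ is unchanged by a rotation of $\IC^3$ and changes sign under a reflection.
Near any point we may rotate so that $w$ is $\zeta^\vt$ times a unit. Then
$\ord u=\ord\rho$, and therefore
\begin{equation}\label{eq:local}
\ord(W\,dz)=\ord u+\vt-1,\qquad W\,dz=u_3\,d\log w .
\end{equation}
If $\vt\notin\IZ$, then $u_3$ is the component of $u$ along the axis of the local
monodromy.

\begin{lem}[Two reflections]\label{lem:two}
Let $u$ be a null vector, holomorphic and non-zero away from $a_1=0,a_2,a_3,\infty$.
Suppose that:
\begin{enumerate}
\item at $a_2$ and $a_3$ the monodromy is a reflection and $u$ is bounded;
\item at $0$ and $\infty$ the monodromies are rotations of orders $n,n'>1$, and $u$
has order at least $-1/n$ and $-1/n'$ respectively;
\item the components of $u$ along the axes of these rotations tend to non-zero limits
$u_0,u_\infty$.
\end{enumerate}
Then
\begin{equation}\label{eq:two}
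W^2=\Bigl(\frac{u_\infty}{n'}\Bigr)^2\frac{(z-\eta)^2}{z^2(z-a_2)(z-a_3)},
\qquad\text{where}\quad
\eta^2=a_2a_3\Bigl(\frac{n'u_0}{n\,u_\infty}\Bigr)^2 .
\end{equation}
If $\eta\ne a_2,a_3$, then $w$ is of Painlev\'e type with exponents
$(\frac1n,\frac12,\frac12,\frac1{n'})$.
\end{lem}

\begin{proof}
By \eqref{eq:local}, $W\,dz$ has a simple pole at $0$ with residue $\pm\vt_1u_0$, and
$\vt_1=-\ord u\le1/n$. So $\vt_1=1/n$. The same argument applies at $\infty$. At
$a_2$ and $a_3$ the function $W$ changes sign and has order at least $-\frac12$.
Hence $zW\sqrt{(z-a_2)(z-a_3)}$ is a polynomial of degree one, and the two residues
give \eqref{eq:two}. The remaining exponents follow from \eqref{eq:local}.
\end{proof}

In an irreducible family, \eqref{eq:two} gives $\eta$ up to one overall sign, which
we fix by a \emph{collision}. Suppose that at some value of the parameter
$a_2=a_3\ne0,\infty$, that $u$ is still bounded near this point, and that
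$u_\infty\ne0$. Then $W^2=\langle u',u'\rangle$ has a pole of order less than two
there. Since \eqref{eq:two} persists by continuity, $\eta=a_2$ at this value.

\begin{lem}[Three reflections]\label{lem:three}
Let $f$ be a polynomial of degree $d=4$, or an even polynomial of degree $d=6$, with
simple critical points $\xi$ and three distinct critical values $a_1,a_2,a_3$. Choose
non-zero constants $\gamma_\xi$, with $\gamma_{-\xi}=\gamma_\xi$ if $d=6$, such that
\begin{equation}\label{eq:null}
\sum_{i=1}^3\mu_i(z-a_i)\equiv0,\qquad\text{where}\quad
\mu_i=\sum_{f(\xi)=a_i}\gamma_\xi^2f''(\xi).
\end{equation}
For $\xi$ lying over $a_i$ put
\begin{equation}\label{eq:m}
m_i=\frac12-\frac1{\gamma_\xi f''(\xi)}\sum_{\xi'\ne\xi}\gamma_{\xi'}
\frac{f(\xi)-f(\xi')}{(\xi-\xi')^2},
\end{equation}
and suppose that $m_1m_2m_3\ne0$ and $m_1\ne m_3$. Then
$$u=\sum_\xi\gamma_\xi\,\frac{f(x)-f(\xi)}{x-\xi}$$
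defines a null vector. Its Schwarz map is of Painlev\'e type, with group $S_4$,
exponents $(\frac12,\frac12,\frac12,\frac12-\frac1d)$ and $y=m_1/(m_1-m_3)$.
\end{lem}

\begin{proof}
The monodromy at each $a_i$ is a reflection. For $d=4$ these are transpositions
generating a transitive group, which is $S_4$. For $d=6$ the group maps onto $S_3$ and
contains a single sign change, so it consists of all signed permutations.

We have $\Tr(x-s)^{-1}=f'(s)/(z-f(s))$. Evaluating this identity and its
$s$-derivative at $s=\xi$ gives
$$\Tr\frac1{x-\xi}=0,\qquad \Tr\frac1{(x-\xi)^2}=\frac{f''(\xi)}{z-f(\xi)}.$$
By partial fractions the functions $1/(x-\xi)$ are mutually orthogonal for the trace
form. Hence $\Tr u=0$ and $\Tr u^2=\sum\mu_i(z-a_i)=0$.

As $u$ is a polynomial in $x$ of degree less than $d$, the function
$W^2=\Tr(u_x^2/f'^2)$ has at most simple poles at the $a_i$, has no other finite
poles, and vanishes at $\infty$. Since $W$ changes sign around each $a_i$,
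$$W=\frac{L(z)}{\sqrt{(z-a_1)(z-a_2)(z-a_3)}},\qquad \deg L\le1.$$

Formula \eqref{eq:m} says that $u_x(\xi)=\gamma_\xi f''(\xi)m_i$. So the residue of
$W^2$ at $a_i$ is $\sum u_x(\xi)^2/f''(\xi)=\mu_im_i^2$. By \eqref{eq:null}, $\mu_i$
is proportional to $1/\prod_{j\ne i}(a_i-a_j)$. Therefore $L(a_i)^2=Cm_i^2$ with
$C\neq0$ independent of $i$.

Now $\sum\mu_iL(a_i)=0$ by \eqref{eq:null}. Also $\sum\mu_im_i=0$, since it is
$\frac12\sum\mu_i$ minus a double sum which is antisymmetric in $\xi,\xi'$. Three
numbers with sum zero are determined by their squares up to a common sign. So
$L(a_i)$ is proportional to $m_i$. Thus $L$ has degree one, and its root $\eta$
differs from the $a_i$ and gives the stated $y$.

The polynomial $u$ is non-zero, so it cannot vanish on a whole unramified fibre.
Hence \eqref{eq:local} gives the exponents at all finite points. At $\infty$ we have
$\ord(W\,dz)=-\frac32$ and $\ord u\ge\frac1d-1$, so $\vt_4\le\frac12-\frac1d$. The
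rotation there has order $4$ if $d=4$ and order $3$ if $d=6$, so equality holds.
\end{proof}

\section{The six tetrahedral solutions}\label{sn:tet}

A quadruple generates $A_4$ when both halves are even and at least one is of kind
$bv$ or $bb'$. This allows seven pairs of kinds, two of which are equivalent. Indeed,
a quadruple $(c',v,c,c)$ of kind $bv\,|\,bb$ shifts to $(v,c,c,c')$. Here $c'\ne c$
because $v\neq1$, so the new quadruple is of kind $bv\,|\,bb'$.

By Lemmas \ref{lem:cut} and \ref{lem:glue} there are at most six classes. Table
\ref{tab:tet} shows that they have different values of $N$, so there are exactly six.
The numbering is that of \cite{B}.

\begin{table}[ht]
\centering\renewcommand{\arraystretch}{1.15}
\begin{tabular}{|c|c|c|c|c|}\hline
&Halves&$N$&Exponents $(\vt_1,\vt_2,\vt_3,\vt_4)$&Branches\\ \hline
1&$bv\,|\,b1$&68&hypergeometric&1\\
2&$bb'\,|\,b1$&48&hypergeometric&1\\
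3&$bb'\,|\,bb$&112&1/3, 1/3, 1/3, 1/3&2\\
4&$bb'\,|\,bb'$&64&1/3, 1/3, 2/3, 1/3&3\\
5&$bv\,|\,bb'\sim bv\,|\,bb$&84&1/3, 1/3, 1/3, 1/2&4\\
6&$bv\,|\,bv$&104&1/3, 1/2, 1/2, 1/3&6\\ \hline
\end{tabular}
\vspace{0.2cm}
\caption{The tetrahedral classes.}\label{tab:tet}
\end{table}

For rows 3--6 we now construct Schwarz maps with group $A_4$ and the listed exponents.
The parameters $\theta=(\vt_1,\vt_2,\vt_3,1-\vt_4)$ give the listed $N$, so each
solution lies in the right class. That the number of branches equals $\deg t$ is
checked in the appendix.

The first three use Lemma \ref{lem:pell}. We allow $n=3$ or $4$, so that they serve
for the octahedral group too. For $n=3$ the group is all of $A_4$ by
\eqref{eq:index}, since $\deg J\le4$ and $A_4$ has no subgroup of index two.

\subsection*{Solution 3}
Take $P=(x+1)(x+s)$ and orders $(n,3,2)$. Then $O$ is constant and $R$ vanishes at
$\eta=s$. The exponents at $0,s^2,1,\infty$ are $(\frac1n,\frac13,\frac13,\frac1n)$,
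and
\begin{equation}\label{eq:s3}
y=s,\qquad t=s^2.
\end{equation}

\subsection*{Solution 4}
Take $P=(x+1)^3(x+s)$ and orders $(n,3,2)$. Let $a_3$ be the root of
$O=(s+3)z+3s+1$. Then $R$ vanishes at $\eta=-sa_3$. The exponents at
$0,s^2,a_3,\infty$ are $(\frac1n,\frac13,\frac2n,\frac1n)$, and
\begin{equation}\label{eq:s4}
y=-s,\qquad t=-\frac{s^2(s+3)}{3s+1}.
\end{equation}

\subsection*{Solution 5}
Take $P=(x-s)(x+s^2+s)(x+s+1)$ and orders $(3,n,2)$. Then $O=z$, so the exponent at
$0$ is $1$. The zeros of $R$ are $0$ and $\eta=3s^2(s+1)^2/(s^2+s+1)$. The exponents
at $s^2,(s^2+s)^2,(s+1)^2,\infty$ are $(\frac1n,\frac1n,\frac1n,\frac12)$, and
\begin{equation}\label{eq:s5}
y=\frac{s^2(s+2)}{s^2+s+1},\qquad t=\frac{s^3(s+2)}{2s+1}.
\end{equation}

\subsection*{Solution 6}
Apply Lemma \ref{lem:two} to
$$f=x^3,\qquad u=\Bigl(1+\frac sx\Bigr)\sqrt{(x-1)(x-c)}.$$
The monodromy permutes the coordinates cyclically at $0$ and $\infty$, and changes one
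sign at each of $a_2=c^3$ and $a_3=1$. So the rotation group is $A_4$. The trace of
$u^2$ is three times its constant term $s^2-2s(1+c)+c$, which vanishes for
$c=s(s-2)/(2s-1)$. The limits $u_0,u_\infty$ are $\sqrt3$ times the constant terms of
the Laurent series of $u$ at $0,\infty$. These terms are
$$\frac{2c-s(1+c)}{2\sqrt c}\qquad\text{and}\qquad\frac{2s-1-c}2 .$$
Hence $\eta=c\,(s(1+c)-2c)/(2s-1-c)$, the sign being fixed by the collision at $c=1$.
The solution is
$$y=\frac{s^2(s-2)(s^2-2s+3)}{(2s-1)(3s^2-2s+1)},\qquad
t=\left(\frac{s(s-2)}{2s-1}\right)^3 .$$

\section{The thirteen octahedral solutions}\label{sn:oct}

There are eighteen pairs of kinds with at least one odd half. The three pairs
$\tau\tau\,|\,b1$, $\tau\tau\,|\,bb$ and $\tau\tau\,|\,\tau\tau$ generate only $S_3$.
The other fifteen generate $S_4$, and there are two equivalences among them.

In a quadruple of kind $\tau\tau\,|\,gg$ the two transpositions have different images
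in $S_4/V$. One of them therefore differs in image from $M_3$. Bringing it and $M_3$
to the front gives the kind $\tau g\,|\,\tau g$.

In a quadruple $(\tau,g,c,c)$ of kind $\tau g\,|\,bb$ we have $g=\tau c$. So
$gc=(c\tau)^{-1}$ is also a $4$-cycle, and $v=(gc)^2$ is a non-trivial element of $V$.
The move $\omega_2^4$ gives $(\tau,vgv,vcv,c)$. The images in $S_4/V$ are unchanged
and $vcv\ne c$, so this is of kind $\tau g\,|\,bb'$.

This leaves at most thirteen classes. Table \ref{tab:oct} shows that $N$ separates
them, so there are exactly thirteen.

\begin{table}[ht]
\centering\renewcommand{\arraystretch}{1.15}
\begin{tabular}{|c|c|c|c|c|}\hline
&Halves&$N$&Exponents $(\vt_1,\vt_2,\vt_3,\vt_4)$&Branches\\ \hline
1&$\tau g\,|\,b1$&61&hypergeometric&1\\
2&$gg\,|\,b1$&34&hypergeometric&1\\
3&$gg\,|\,bb$&98&1/4, 1/3, 1/3, 1/4&2\\
4&$gg\,|\,bv$&70&1/4, 1/3, 1/2, 1/4&3\\
5&$\tau g\,|\,gg$&63&1/4, 1/4, 1/4, 1/2&4\\
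6&$gg\,|\,gg$&36&1/4, 1/4, 1/4, 3/4&4\\
7&$\tau g\,|\,bv$&97&1/4, 1/2, 1/2, 1/3&6\\
8&$gg\,|\,bb'$&50&1/4, 2/3, 1/3, 1/4&6\\
9&$\tau g\,|\,bb'\sim\tau g\,|\,bb$&77&1/4, 1/3, 1/3, 1/2&8\\
10&$\tau g\,|\,\tau g\sim\tau\tau\,|\,gg$&90&1/4, 1/2, 1/2, 1/4&8\\
11&$\tau\tau\,|\,bb'$&104&1/3, 1/2, 1/2, 1/3&12\\
12&$\tau\tau\,|\,bv$&124&1/2, 1/2, 1/2, 1/3&12\\
13&$\tau\tau\,|\,\tau g$&117&1/2, 1/2, 1/2, 1/4&16\\ \hline
\end{tabular}
\vspace{0.2cm}
\caption{The octahedral classes.}\label{tab:oct}
\end{table}

As before, it remains to construct Schwarz maps with the listed exponents and group
$S_4$. Solutions 3, 4 and 5 are \eqref{eq:s3}, \eqref{eq:s4} and \eqref{eq:s5} with
$n=4$. Solutions 6, 8 and 9 will also be pull-backs, of degrees $6$, $6$ and $5$.

In all six of these cases the group contains a quarter-turn. By \eqref{eq:index} it is
$S_4$, unless it is dihedral of order eight and $\deg J=6$. That dihedral group is not
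generated by quarter-turns and has no element of order three, which excludes it in
rows 6 and 8.

\subsection*{Solution 6}
The discriminant $\Delta(z)$ of $x^3-zx^2+px+q$ is cubic in $z$, and
$$27\Delta=4G^3-H^2,\qquad G=z^2-3p,\qquad H=2z^3-9pz-27q.$$
Take $J=4G^3/(27\Delta)$ and orders $(3,2,4)$. The exponent is $\frac14$ at the roots
of $\Delta$ and $\frac34$ at $\infty$. The derivative of $J$ is a constant multiple of
$G^2H(3G'H-2GH')/\Delta^2$, and $3G'H-2GH'=-54(3qz+p^2)$. So $w$ is of Painlev\'e
type with $\eta=-p^2/(3q)$.

The roots of $\Delta$ are the critical values $(3x^2+p)/(2x)$ of $z=x+p/x+q/x^2$,
where $x^3-px-2q=0$. For $p=s^2+s+1$ and $2q=-s(s+1)$ these critical points are
$x=1,s,-1-s$. This gives
$$y=-\frac{(s-1)^2}{3s(s+2)},\qquad t=\frac{(s+1)(s-1)^3}{s(s+2)^3}.$$

\subsection*{Solution 7}
Apply Lemma \ref{lem:two} to
$$f=x^2(3-x),\qquad u=(x+s)\sqrt{1-c/x}.$$
The rotations at $0$ and $\infty$ have orders $4$ and $3$, so the group is $S_4$. The
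reflections are at $a_2=f(c)$ and $a_3=f(2)=4$. From $\Tr x^2=9$, $\Tr x=3$ and
$\Tr x^{-1}=0$ we get $\Tr u^2=9+3(2s-c)+3(s^2-2sc)$, which determines $c$. Moreover
$$u_0=u(3)=(s+3)\sqrt{1-c/3},\qquad
u_\infty=\lim_{z\to\infty}\frac{\Tr u}{\sqrt3}=\sqrt3\,\Bigl(1+s-\frac c2\Bigr).$$
Fixing the sign of $\eta$ by the collision at $s=1$, $c=2$, we obtain
$$y=\frac{c(3-c)(s+3)}{4(2s+2-c)},\qquad t=\frac{c^2(3-c)}4,\qquad
\text{where}\quad c=\frac{s^2+2s+3}{2s+1}.$$

\subsection*{Solution 8}
Use Lemma \ref{lem:pell} with orders $(4,3,2)$, so that a double root of $O$ has
exponent $1$. For $P=(x+1)^3(x-s^2)^2(x+\beta)$ we have
$$O=(3+\beta-2s^2)z^2+\bigl(1+3\beta-6s^2(1+\beta)+s^4(3+\beta)\bigr)z
+s^4(1+3\beta)-2s^2\beta .$$
With $\beta=(3s-1)/(3-s)$ this becomes
$$O=\frac{2(s+1)(s-2)^2}{3-s}\,(z+k)^2,\qquad k=\frac{s(2s-1)}{s-2}.$$
One zero of $R$ is $-k$. The product \eqref{eq:prod} equals $\beta k^2$, so the other
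zero is $\eta=-\beta k$. The singular points are $0,s^4,\beta^2,\infty$, and
$$y=\frac{s(s-3)(2s-1)}{(s-2)(3s-1)},\qquad t=\left(\frac{s^2(s-3)}{3s-1}\right)^2 .$$

\subsection*{Solution 9}
Keep the same orders and take $P=(x+1)^3(x^2-\sigma x+\nu)$. Then
$O=z^2+(3-3\sigma+\nu)z+3\nu-\sigma$, which equals $(z+k)^2$ for
$$\sigma=\frac{(k-3)^2}8,\qquad \nu=\frac{3k^2-2k+3}8 .$$
By \eqref{eq:prod}, $\eta=k\nu/(\sigma-3)$. If $k=7-4(s+s^{-1})$, the roots of
$x^2-\sigma x+\nu$ are
$$\alpha=2s^2-4s+3,\qquad \beta=2s^{-2}-4s^{-1}+3 .$$
The singular points are $0,\alpha^2,\beta^2,\infty$, and
$$y=\frac{k\alpha}{\beta(\alpha+\beta-3)},\qquad
t=\left(\frac{s^2(2s^2-4s+3)}{3s^2-4s+2}\right)^2 .$$

\subsection*{Solutions 10 and 11}
Both come from Lemma \ref{lem:two} with
$$f=\frac{x^\ell(x-c)}{x-1},\qquad \ell=2,3 .$$
The critical points other than $0$ and $\infty$ are the roots $x_2,x_3$ of
$\ell(x-c)(x-1)+(c-1)x$, and the reflections are at $a_i=f(x_i)$. As $x_2x_3=c$,
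$$a_2=x_2^{\ell+1}\,\frac{1-x_3}{x_2-1},\qquad a_2a_3=c^{\ell+1}.$$
From $x^{\ell+1}-cx^\ell-zx+z=0$ we read off $\Tr x=c$ and $\Tr x^{-1}=1$. For
$\ell=3$ we also get $\Tr x^2=c^2$ and $\Tr x^{-2}=1$. In both cases the axes at $0$
and $\infty$ belong to the unramified points $x=c$ and $x=1$, so
$u_0/u_\infty=\pm u(c)/u(1)$.

For solution 10 take $\ell=2$ and $u=(x+\lambda)/\sqrt x$. There are quarter-turns at
$0$ and $\infty$, and the three coordinate axes are permuted transitively, so the
group is $S_4$. We have $\Tr u^2=c+6\lambda+\lambda^2$. Hence
$$c=-\lambda(\lambda+6),\qquad \eta=\frac{c\,(c+\lambda)}{1+\lambda}.$$
The sign is fixed by the collision at $\lambda=-3$, where $c=9$ and $a_2=a_3=-27$.
Putting $\lambda=s-3+2/s$ gives $x_2=2-s^2/2$ and $x_3=2-2/s^2$, so that
$a_2=2x_2^3/s^2$ and $a_3=s^2x_3^3/2$. Thus
$$y=\frac{s(s-2)^2(s+2)(s^2+2s+2)}{4(s-1)(s+1)^2(s^2-2s+2)},\qquad
t=\frac{s^2(4-s^2)^3}{16(s^2-1)^3}.$$

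For solution 11 take $\ell=3$ and $u=x+rc/x-(1+r)c/4$. The monodromy group of $f$ is
transitive and contains a $3$-cycle and a transposition, so it is $S_4$. We have
$\Tr u=0$ and $\Tr u^2=(3r^2-2r+3)c^2/4+8rc$. Hence
$$c=-\frac{32r}{3r^2-2r+3},\qquad
\eta=c^2\,\frac{u(c)}{u(1)}=c^2\,\frac{r(r^2+2r-7)}{1+2r-7r^2}.$$
The sign is fixed by the collision at $r=-1$, where $c=4$ and $a_2=a_3=-16$. Put
$$r=\frac{2-s}{s(s+1)},\qquad A=s^2+4s+6,\qquad B=3s^2-4s+2,$$
the parameter $s$ being chosen to match \cite{B}. Then $x_2=8(s+1)/A$ and
$x_3=4s(s-2)/B$, so that $a_2=x_2^4A/B$ and $a_3=x_3^4B/A$. Thus
$$y=\frac{4(s+1)(7s^4+16s^3+4s^2-4)\,B}{s^3(s-2)(s^4-4s^2+32s-28)\,A},\qquad
t=\left(\frac{4(s+1)^2B}{s^2(s-2)^2A}\right)^2 .$$

\subsection*{Solution 12}
Apply Lemma \ref{lem:three} to $f=(x^2+c)^3-3(x^2+c)$, with the following data.
$$\renewcommand{\arraystretch}{1.2}
\begin{array}{c|c|c|c}
\xi^2&f(\xi)&f''(\xi)&\gamma_\xi\\ \hline
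1-c&a_1=-2&24(1-c)&(1+c)p\\
0&a_2=c^3-3c&6(c^2-1)&4\\
-1-c&a_3=2&24(1+c)&(1-c)q
\end{array}$$
Here $(c,p,q)$ lies on the curve
\begin{equation}\label{eq:ell}
2p^2=(1+c)(2-c),\qquad 2q^2=(1-c)(2+c).
\end{equation}
Then $(\mu_1,\mu_2,\mu_3)=24(1-c^2)\,(2-a_2,\,-4,\,2+a_2)$, so \eqref{eq:null} holds.
Formula \eqref{eq:m} gives
$$6m_1=3+\frac{2+c-cq}{(1+c)p},\qquad
6m_2=3+\frac{(2+c)p+(2-c)q}{2},\qquad
6m_3=3+\frac{2-c+cp}{(1-c)q}.$$
At $(c,p,q)=(0,1,-1)$ these equal $5,3,1$, so the hypotheses on the $m_i$ hold
generically. The solution is
$$y=\frac{m_1}{m_1-m_3},\qquad t=\frac{(c-1)^2(c+2)}4 .$$
The curve \eqref{eq:ell} is a connected $(\IZ/2)^2$-cover of the $c$-line with four
branch points. So it has genus one, and $t$ has degree $12$ on it.

\subsection*{Solution 13}
Let $r_1^2+r_2^2+r_3^2=0$. For $(i,j,k)$ a cyclic permutation of $(1,2,3)$ put
$d_i=r_j^2-r_k^2$. Apply Lemma \ref{lem:three} to a quartic with
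$$f'=12(x-r_1^2)(x-r_2^2)(x-r_3^2),\qquad a_i=f(r_i^2).$$
We have $f''(r_i^2)=-12d_jd_k$, and integrating $f'$ gives $a_j-a_k=3r_i^2d_i^3$. So
the choice $\gamma_i=r_id_i^2$ makes $\mu_i=-4d_1d_2d_3(a_j-a_k)$, and
\eqref{eq:null} holds. Formula \eqref{eq:m} gives
$$4m_i=2+\frac{r_jr_k\,(r_kd_j-r_jd_k)}{r_id_i^2}.$$
Where $r_i=0$, the function $m_i$ has a pole and the other two are finite. So the
hypotheses on the $m_i$ hold generically. With
$(r_1,r_2,r_3)=\bigl(\sqrt{-1}\,(s^2+1),\,-2s,\,1-s^2\bigr)$ the solution is
$$y=\frac{m_1}{m_1-m_3},\qquad
t=-\frac{r_3^2d_3^3}{r_2^2d_2^3}=\frac{(s^2-1)^2(s^4+6s^2+1)^3}{32s^2(s^4+1)^3}.$$

Together with the appendix, this proves the theorem.

\begin{rmk}
Boalch observed that solution 13 has no real branches. Here its curve appears as the
conic $r_1^2+r_2^2+r_3^2=0$, which has no real points.
\end{rmk}

\begin{rmk}
The following comparisons are not part of the proof. Solution 11 is exactly the formula
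of \cite{B}, as is the function $t$ of solution 13. Tetrahedral solution 6 and
octahedral solutions 7, 9, 10, 12 and 13 were each compared with \cite{B} at a sample
point, after relabelling the poles where necessary, and they agree. For instance, both
versions of solution 13 give $y\approx0.9812-0.2026\sqrt{-1}$ at $s=2$. Our solution 8
is a different representative of its class.
\end{rmk}

\appendix
\section{Counting the branches}

We check that each parameterisation is birational onto its image. The number of
branches is then $\deg t$, and the genus is that of the parameter curve.

If $(y,t)$ factored through a map of degree $k$, each of the $\deg t$ local branches
of $y$ would be repeated $k$ times. So it is enough to find one branch which occurs
only once. For \eqref{eq:s3} and \eqref{eq:s4} there is nothing to prove, as
$y=\pm s$.

At a zero or pole of $t$ of order $n$, where the order of $y$ is prime to $n$, there
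are $n$ distinct branches $y\sim Ct^e$, and $e$ has denominator $n$. The table gives
such a point for each solution except the last. The final column lists the only other
point of the same fibre, if any, whose order is divisible by $n$. In each case it has
a different $e$.
$$\renewcommand{\arraystretch}{1.15}
\begin{array}{l|c|c|l}
\text{solution}&\text{point}&e&\text{other point}\\ \hline
\text{tetrahedral 5, octahedral 5}&s=0&2/3&\\
\text{tetrahedral 6}&s=0&2/3&s=2,\ e=1/3\\
\text{octahedral 6}&s=1&2/3&\\
\text{octahedral 7}&s=-1/2&1/3&s=\infty,\ e=2/3\\
\text{octahedral 8}&s=0&1/4&\\
\text{octahedral 9}&s=0&3/4&\\
\text{octahedral 10}&s=2&2/3&s=-2,\ e=1/3\\
\text{octahedral 11}&s=-1&1/4&s=\infty,\ e=3/4\\
\text{octahedral 12}&(c,p,q)=(1,1,0)&3/4&(1,-1,0),\ e=1/4
\end{array}$$

For solution 13 the zeros of $t$ are triple, apart from two double zeros at
$(r_1:r_2:r_3)=(1:\pm\sqrt{-1}:0)$. Near these, with $r_1=1$, we have $t\sim-8r_3^2$
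and $y\sim-8r_3/(1+r_2)$. So $y^2/t$ tends to $4\sqrt{-1}$ at one of them and to
$-4\sqrt{-1}$ at the other. The four branches with $e=\frac12$ are therefore distinct.

\end{document}
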